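\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\def\CC{\mathbb{C}}
\def\DD{\mathbb{D}}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\OO{\mathcal{O}}
\def\QQ{\mathcal{Q}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\eps{\varepsilon}

\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}[cor]{Lemma}
\newtheorem{prop}[cor]{Proposition}
\newtheorem{thm}[cor]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[cor]{Remark}
\numberwithin{equation}{section}

\title[Iterates need not converge to a face]{Holomorphic iterates in a convex domain need not converge to a face}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq4$ we construct a bounded convex domain $D\subset\CC^n$ and a fixed point free holomorphic self-map of $D$ such that every orbit has two accumulation points whose midpoint lies in $D$. Thus the holomorphic counterpart of the Karlsson--Nussbaum conjecture is false. The example is built on convex tube domains. We also show that the cluster set of a complex geodesic at a point of the circle always lies in one face, so no such example has an invariant complex geodesic.
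\end{abstract}

\maketitle

\section{Introduction}

This paper has two goals. The main one is to show that the Denjoy--Wolff theorem fails in bounded convex domains even in its weak form, in which a boundary point is replaced by a face (Section~\ref{sect:it}, which relies on Section~\ref{sect:tube}). The other is to show that complex geodesics cannot be responsible for this failure (Section~\ref{sect:geo}).

\subsection{Iteration}
Let $D\subset\CC^n$ be a bounded convex domain and let $f:D\longrightarrow D$ be a holomorphic map without fixed points. The \emph{target set} $\Gamma(f)$, which consists of the accumulation points of all orbits of $f$, lies in $\partial D$ (see \cite{Ab89}). It is a single point for the disc, by the Denjoy--Wolff theorem, and more generally for strongly convex domains \cite{Ab88} and strictly convex ones \cite{Bu,AR}. In general it may be larger, as the bidisc shows (see also \cite{BO}). The statement one expects for an arbitrary convex domain is that
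\begin{equation}\label{eq:face}
\textit{the convex hull of }\Gamma(f)\textit{ is contained in }\partial D.
\end{equation}
Equivalently, the iterates converge to one \emph{face}, that is, to the intersection of $\overline D$ with a supporting hyperplane.

The property \eqref{eq:face} holds for the bidisc, by a theorem of Herv\'e \cite{He} from 1954, and for convex domains with $\mathcal C^{1,\alpha}$ boundary \cite{Zi}. For arbitrary convex domains, horospheres confine $\Gamma(f)$ to a union of faces (see Abate and Raissy \cite{AR}, and \cite{Ka} for the underlying metric argument). Bounded symmetric domains are studied from this point of view in \cite{CR}. For maps which do not expand the Hilbert metric of a real convex domain, \eqref{eq:face} is the conjecture of Karlsson and Nussbaum (see \cite{Nu}), proved for polytopes by Lins \cite{Li}. To our knowledge, it was not known whether \eqref{eq:face} always holds for holomorphic maps.

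Theorem~\ref{thm:main}, which is the main result of the paper, shows that it does not. The domain is a product of two strictly convex domains in $\CC^2$, each of them real-analytic and strongly convex away from one boundary point. Every orbit tends to the boundary of the product, but each of its two components returns to a compact set infinitely often. This is exactly the behaviour which Herv\'e excluded for a product of two discs.

\subsection{Complex geodesics and tube domains}
A holomorphic map $\varphi:\DD\longrightarrow D$ is a \emph{complex geodesic} if it has a holomorphic left inverse. By Lempert's theorem \cite{Le} convex domains have many of them, and they carry self-maps of $\DD$ over to self-maps of $D$. This is the first place to look for a counterexample. Using the necessary condition for geodesics given by Zaj\k{a}c and Zapa\l owski \cite{ZZ}, we prove in Theorem~\ref{thm:geo} that the cluster set of a geodesic at a point of $\TT$ lies in one face. No regularity of $\partial D$ is needed. Hence such maps always satisfy \eqref{eq:face}.

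Our example comes instead from the unbounded convex domains considered in \cite{Za,ZZ}. In Theorem~\ref{thm:tube} we find bounded convex models for the tubes $\{\re p>1+\psi(\im u)\}$, where $\psi(y)/y^2$ decreases slowly. On a product of two such tubes we then build a flow in which the factors take turns. While one of them is carried to infinity by real translations in $u$, the other is stopped and sent back. Stopping a translation forces $\re p$ to increase, and the difficulty is to keep the total increase finite. This is done in Proposition~\ref{prop:stop}, and it is where the decay of $\psi(y)/y^2$ is used.

\section{Preliminaries}\label{sect:p}

We write $\DD$ and $\TT$ for the unit disc and circle, $\OO(D,G)$ for the holomorphic maps $D\longrightarrow G$, and $z\bullet w:=\sum z_jw_j$. Powers are taken with the principal branch. The letters $c,C$ denote positive absolute constants which may change from line to line. The constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ are absolute too. We fix an absolute constant $\delta_0\in(0,1/10)$, small enough for the proofs of Lemma~\ref{lem:rho} and Theorem~\ref{thm:tube}. Recall that if $G$ is a convex domain, then a holomorphic map from a domain into $\overline G$ which takes one value in $G$ takes all its values in $G$.

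A \emph{weight} is a measurable function $\theta:[1,\infty)\longrightarrow[0,\delta_0]$. Put $\|\theta\|:=\sup\theta$ and
$$
\lambda(s)=\lambda_\theta(s):=\exp\left(-\int_1^\infty\frac{s}{s+t}\,\theta(t)\,\frac{dt}{t}\right),\quad s\in\CC\setminus(-\infty,-1].
$$
Since $s\lambda'(s)/\lambda(s)=-\int_1^\infty s(s+t)^{-2}\theta(t)\,dt$, we have
\begin{gather}
(1+s)^{-\|\theta\|}\leq\lambda(s)\leq1,\quad-\delta_0\leq s\lambda'(s)/\lambda(s)\leq0,\qquad s\geq0,\label{eq:l1}\\
|s\lambda'(s)|+|s^2\lambda''(s)|\lesssim\delta_0|\lambda(s)|,\qquad|\arg s|\leq3\pi/4.\label{eq:l2}
\end{gather}
The equation
$$
\psi(y)=\lambda(\psi(y))\,y^2
$$
defines an even real-analytic function $\psi=\psi_\theta:\RR\longrightarrow[0,\infty)$. Set $a(y):=\lambda(\psi(y))$. Differentiating the equation we get
\begin{equation}\label{eq:psi1}
\psi=ay^2,\qquad\psi'=2ay\,(1+O(\delta_0)),\qquad\psi''=2a\,(1+O(\delta_0)).
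\end{equation}
In particular $\psi$ is convex. By \eqref{eq:l1},
\begin{equation}\label{eq:psi2}
\psi(y)\leq y^2\leq(1+\psi(y))^{1+\delta_0},\qquad|\psi'(y)|\leq2|y|.
\end{equation}
If $\theta$ has bounded support, then, as $|y|\to\infty$, the quotient $\psi(y)/y^2$ decreases to $\lambda(\infty)=\exp(-\int\theta(t)\,dt/t)>0$. Note also that $\psi'_{\hat\theta}\to\psi'_\theta$ locally uniformly as $\sup|\hat\theta-\theta|\to0$.

With a weight we associate the convex tube domain
$$
T_\theta:=\{(p,u)\in\CC^2:\re p>1+\psi_\theta(y)\},\qquad u=x+iy.
$$

\begin{lem}\label{lem:rho}
There is a function $\rho=\rho_\theta$, holomorphic near $\overline{T_\theta}$, such that
$$
\rho=p+\tfrac12\lambda(\rho)u^2.
$$
At real points of $\overline{T_\theta}$ it is real and $\rho\geq p$. With $S:=|p|+\psi(|u|)$ one has on $\overline{T_\theta}$
$$
|\rho|\asymp S,\qquad\re\rho\asymp\re p+\lambda(S)|u|^2,\qquad\lambda(\rho)=\lambda(S)(1+O(\delta_0)).
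$$
\end{lem}

\begin{proof}
Put $\ell:=\lambda(S)$ and $\rho_0:=p+\frac12\ell u^2$. As $\lambda$ is non-increasing, $\ell|u|^2\leq\psi(|u|)$ and $\ell y^2\leq\psi(y)\leq\re p$. Hence
$$
\re\rho_0\geq\tfrac14(\re p+\ell|u|^2),\qquad|p|\leq3|\rho_0|,\qquad|\rho_0|\leq S.
$$
If $\psi(|u|)\geq S/2$, then $\ell|u|^2\geq S/4$ by \eqref{eq:l1}. Otherwise $|p|\geq S/2$. In both cases $|\rho_0|\geq S/16$.

On the disc $|s-\rho_0|\leq|\rho_0|/2$ the estimate \eqref{eq:l2} gives $\lambda(s)=\ell(1+O(\delta_0))$ and $\lambda'(s)u^2=O(\delta_0)$. So $s\mapsto p+\frac12\lambda(s)u^2$ is a contraction of this disc. Its fixed point $\rho$ satisfies $\rho-\rho_0=O(\delta_0\ell|u|^2)$, which gives the estimates. The contraction argument also works near $\overline{T_\theta}$. Uniqueness of the fixed point and the implicit function theorem give the remaining claims.
\end{proof}

\section{Cluster sets of complex geodesics}\label{sect:geo}

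Let $\varphi$ be a complex geodesic for a convex domain $D$. By \cite[Lemma 3.2 with its proof, and Observation 3.4]{ZZ} there is a map $h:\DD\longrightarrow\CC^n$ of Hardy class $H^1$ such that $h\bullet\varphi'\equiv1$ and, for almost every $\zeta\in\TT$, the radial limits satisfy
\begin{equation}\label{eq:zz}
\re\left[\bar\zeta h^*(\zeta)\bullet(z-\varphi^*(\zeta))\right]\leq0,\qquad z\in D.
\end{equation}
The next proof combines this with the factorization of Berkson and Porta \cite{BP}.

\begin{thm}\label{thm:geo}
Let $\varphi$ be a complex geodesic for a bounded convex domain $D\subset\CC^n$. Then the convex hull of the cluster set of $\varphi$ at any point of $\TT$ lies in $\partial D$.
\end{thm}

\begin{proof}
We may take the point to be $1$. Put $g_z:=h\bullet(z-\varphi)$. If $z=\varphi(\mu)$, then the function $g_z(\zeta)/((\mu-\zeta)(1-\bar\mu\zeta))$ is of class $H^1$. On $\TT$ its denominator equals $-\zeta|\zeta-\mu|^2$, so its real part is non-negative by \eqref{eq:zz}. Letting $\mu\to1$ we see that the cluster set lies in the convex set
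$$
F:=\{z\in\overline D:\re\left[g_z(\zeta)(1-\zeta)^{-2}\right]\geq0\text{ for all }\zeta\in\DD\}.
$$

Suppose that $z\in F\cap D$. Let $r$ be the distance from $z$ to $\partial D$ and put $q:=g_z(1-\zeta)^{-2}$. By \eqref{eq:zz}, almost everywhere on $\TT$
$$
r\|h^*\|\leq-\re(\bar\zeta g_z^*),\qquad|g_z^*|\leq\operatorname{diam}D\cdot\|h^*\|.
$$
Thus $q\not\equiv0$ and $|\arg q^*|\leq\alpha\pi/2$ for some $\alpha\in(0,1)$. The bounded harmonic function $\arg q$ obeys the same bound in $\DD$, so $(1-|\zeta|)^\alpha|q(\zeta)|$ is bounded. Moreover $q$, and hence $g_z$, is outer, so $r\|h\|\leq|g_z|$ in $\DD$. Therefore $\|h(t)\|/(1-t)\to0$ as $t\to1^-$. As $(1-t)\|\varphi'(t)\|$ is bounded, this contradicts $h\bullet\varphi'\equiv1$.
\end{proof}

\begin{cor}\label{cor:geo}
Let $D$ be a bounded convex domain. If a fixed point free $f\in\OO(D,D)$ maps the image of a complex geodesic $\varphi$ into itself, then \eqref{eq:face} holds.
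\end{cor}

\begin{proof}
Apply the Denjoy--Wolff theorem to $\varphi^{-1}\circ f\circ\varphi$. By Theorem~\ref{thm:geo}, the accumulation points of the orbit of $\varphi(0)$ lie in one supporting hyperplane. By the maximum principle, so does the image of every limit of a subsequence of the iterates.
\end{proof}

\section{Bounded convex models of tube domains}\label{sect:tube}

For $\theta=0$ the tube $T_\theta$ is biholomorphic to the ball, and the map below is a variant of the Roper--Suffridge extension \cite{RS} of a square root. We change the exponent in the second component so that convexity survives a perturbation.

\begin{thm}\label{thm:tube}
For every weight $\theta$ the map
$$
\Phi_\theta(p,u):=(\rho^{-1/2},u\rho^{-7/8})
$$
sends $T_\theta$ biholomorphically onto a bounded convex domain $D_\theta$ and tends to $0\in\partial D_\theta$ at infinity. Away from $0$ the boundary of $D_\theta$ is real-analytic and strongly convex, and $\re z_1>0$ on $\overline{D_\theta}\setminus\{0\}$.
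\end{thm}

\begin{proof}
One recovers $\rho$, $u$ and then $p$ holomorphically from $\Phi_\theta(p,u)$, so $\Phi_\theta$ is injective near $\overline{T_\theta}$. By Lemma~\ref{lem:rho} and \eqref{eq:psi2} it tends to $0$ at infinity, and $\re\rho^{-1/2}>0$. Hence $D_\theta$ is bounded and $\partial D_\theta=\Phi_\theta(\partial T_\theta)\cup\{0\}$. Near a boundary point other than $0$ it has the defining function $\Psi-\re\rho$, where
$$
\Psi:=1+\psi(y)+\tfrac12\re(\lambda(\rho)u^2).
$$

Take a real line tangent to $\partial D_\theta$ at such a point, and denote by dots the derivatives along it at this point. Write $\dot\rho=A\rho$ and $\dot u=B$, with $A=A_1+iA_2$ and $B=B_1+iB_2$. Both components of $\Phi_\theta$ are affine along the line, so
$$
\ddot\rho=\tfrac32A^2\rho,\qquad\ddot u=\tfrac74AB-\tfrac{21}{64}A^2u.
$$
We have $A^2=2A_1A-|A|^2$, $\re\rho=\Psi$ and $\re\dot\rho=\dot\Psi$. So the second derivative of the defining function equals $\QQ\Psi$, where
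$$
\QQ g:=\ddot g-3A_1\dot g+\tfrac32|A|^2g.
$$
Put $\ell:=\lambda(S)$ and $a:=a(y)\geq\ell$, both evaluated at the point in question, and
$$
N^2:=|A|^2+\ell(|B|^2+|Au|^2)+a(B_2^2+|A|^2y^2).
$$
We claim that $\QQ\Psi\gtrsim N^2$.

The quadratic forms
$$
q_1(b,\alpha):=2b^2-\tfrac52b\alpha+\tfrac{27}{32}\alpha^2,\qquad q_2(b,\alpha):=2b^2-\tfrac72b\alpha+\tfrac{69}{32}\alpha^2
$$
are positive definite. Write $u=|u|e^{i\omega}$ and $Be^{-i\omega}=b_1+ib_2$. A direct computation gives
\begin{align*}
\QQ|u|^2&=q_1(b_1,A_1|u|)+q_2(b_2,A_2|u|),\\
\QQ y^2&=q_1(B_2,A_1y)+\tfrac{69}{32}A_2^2y^2+2y\,\Xi,\qquad\Xi:=A_2\left(\tfrac74B_1-\tfrac{21}{32}A_1x\right).
\end{align*}
Using $\re u^2=|u|^2-2y^2$, \eqref{eq:l2} and \eqref{eq:psi1}, we obtain
\begin{multline*}
\QQ\Psi=\tfrac32|A|^2+\tfrac\ell2\QQ|u|^2+(a-\ell)\left[q_1(B_2,A_1y)+\tfrac{69}{32}A_2^2y^2\right]\\
+(\psi'(y)-2\ell y)\,\Xi+O(\delta_0N^2).
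\end{multline*}
The first three terms add up to at least $cN^2$. It remains to show that the fourth is $O(\delta_0N^2)$.

We may assume $y\neq0$. Let $\tau:=\psi(y)/S\in(0,1]$. Then $a\leq\ell\tau^{-\delta_0}$ and $|y|\leq\sqrt{\tau S/\ell}$, whence
$$
|\psi'(y)-2\ell y|\lesssim\sqrt{\ell S}\,\tau^{1/2}\left(\tau^{-\delta_0}-1+\delta_0\tau^{-\delta_0}\right)\lesssim\delta_0\sqrt{\ell S}.
$$
Next, let $W:=1+ay^2+\ell|u|^2\lesssim S$. Then $\re\rho=\Psi\lesssim W$, $|A|\sqrt W\leq N$ and $|\dot\Psi|\lesssim\sqrt WN$. From $\dot\Psi=A_1\re\rho-A_2\im\rho$ we get
$$
|A_2|\,|\rho|\leq2|A|\re\rho+|\dot\Psi|\lesssim\sqrt S\,N.
$$
Thus $|A_2|\lesssim N/\sqrt S$ and $|\Xi|\lesssim N^2/\sqrt{\ell S}$. The claim follows.

Now join two points of $D_\theta$ by a polygonal arc $\gamma$ in $D_\theta$. After an arbitrarily small perturbation of its vertices, no triangle spanned by $\gamma(0)$ and an edge of $\gamma$ contains $0$. If some segment $[\gamma(0),\gamma(t)]$ met $\partial D_\theta$, then the first such segment would lie in $\overline{D_\theta}$ and touch $\partial D_\theta\setminus\{0\}$ at one of its inner points. This contradicts the claim. Hence $\overline{D_\theta}$ is convex. By the description of $\partial D_\theta$ above, its interior is $D_\theta$.
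\end{proof}

\section{Iteration in convex domains}\label{sect:it}

This section is devoted to the main result.

\begin{thm}\label{thm:main}
There exist bounded strictly convex domains $D_1,D_2\subset\CC^2$ with $0\in\partial D_1\cap\partial D_2$ and a fixed point free holomorphic self-map $f$ of $D:=D_1\times D_2$ such that every orbit of $f$ has an accumulation point in $D_1\times\{0\}$ and another one in $\{0\}\times D_2$. The midpoint of these two points lies in $D$, so \eqref{eq:face} fails.
\end{thm}

\begin{rem}
(a) The map $(z,w)\mapsto(f(z),0)$ of $D\times\DD^{n-4}$ gives an example in every dimension $n\geq4$.

(b) Our construction does not decide whether \eqref{eq:face} holds in dimensions $2$ and $3$, or in bounded symmetric domains. It does not concern the Hilbert metric.
\end{rem}

Points of a product of two tubes are written $z=(p_1,u_1,p_2,u_2)$, with $u_j=x_j+iy_j$. Let
$$
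\mathcal R:=\{z\in\RR^4:2\leq p_1,p_2\leq3\}.
$$
The next proposition provides a vector field $\phi\,\partial_{p_1}+\chi\,\partial_{u_1}$ which starts as a translation of the first factor and dies out as the second factor escapes, with only a small increase of $p_1$.

\begin{prop}\label{prop:stop}
Let $\theta_1,\theta_2$ be weights with bounded supports. Let $\delta>0$ satisfy $\|\theta_1\|+\delta\leq\delta_0$, and let $v\in\RR\setminus\{0\}$, $\eta>0$, $R>0$. Then there exist a weight $\theta_1'$ with bounded support, $\theta_1\leq\theta_1'\leq\theta_1+\delta$, and numbers $L\geq R$, $B>0$, $\delta'>0$ with the following property. For all weights $\hat\theta_1,\hat\theta_2$ such that
$$
\theta_1'\leq\hat\theta_1\leq\theta_1'+\delta',\qquad\theta_2\leq\hat\theta_2\leq\theta_2+\delta',
$$
there are bounded holomorphic functions $\phi,\chi$ on $T_{\hat\theta_1}\times T_{\hat\theta_2}$, real at real points, which satisfy:
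\begin{enumerate}[(i)]
\item $\re\phi\geq\psi_{\hat\theta_1}'(y_1)\im\chi$ everywhere,
\item $|\phi|+|\chi-v|\leq\eta$ when $\|z\|\leq R$,
\item $|\phi|+|\chi|\leq B(1+|u_1|+|u_2|)^{-3/2}$ on $\mathcal R$,
\item $u_1\chi\leq0$ on $\mathcal R\cap\{\frac34L\leq|u_1|\leq L\}$,
\item $\phi\leq g(|u_2|)$ on $\mathcal R\cap\{|u_1|\leq L\}$, where $g\geq0$ is a non-increasing function with $\int_0^\infty g\leq\eta$.
\end{enumerate}
\end{prop}

We first deduce the theorem and then prove the proposition.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $j(k):=1$ for odd $k$ and $j(k):=2$ for even $k$.

\emph{Step 1. Choice of parameters.} Start with $\theta_1=\theta_2=0$, $v_1:=1/10$ and $\tau_{-1}=\tau_0=L_{-1}=L_0:=0$. At stage $k\geq1$ make the following choices, in this order.
\begin{itemize}
\item Take a real $v_{k+1}\neq0$ with $|v_{k+1}|(1+\tau_{k-1})\leq10^{-k-1}$, and with $v_{k+1}v_{k-1}<0$ if $k\geq2$.
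\item Take $t_{k+1}\geq\tau_{k-1}+1$ such that $\frac12|v_{k+1}|t\geq\max\{t^{3/4},L_{k-1}+2\}$ for $t\geq t_{k+1}$.
\item Apply Proposition~\ref{prop:stop} to the current weights, with the factor number $j(k)$ playing the role of the first one, and with
\begin{gather*}
v=v_k,\qquad R=R_k:=10+2(t_{k+1}+L_{k-1}),\\
\eta=10^{-k}\min\{1/t_{k+1},|v_{k+1}|/2\},\qquad\delta=2^{-k}\min\{\delta_0,\delta_1',\dots,\delta_{k-1}'\}.
\end{gather*}
Call the resulting numbers $L_k,B_k,\delta_k'$, and replace $\theta_{j(k)}$ by the resulting weight.
\item Take $\tau_k>t_{k+1}$ with $8B_k\tau_k^{-1/8}\leq10^{-k}$.
\end{itemize}
The weights increase to weights $\hat\theta_1,\hat\theta_2$, and their total increase after stage $k$ is at most $\delta_k'$. So on $X:=T_{\hat\theta_1}\times T_{\hat\theta_2}$ the proposition gives, for every $k$, a field
$$
V_k:=\phi_k\,\partial_{p_{j(k)}}+\chi_k\,\partial_{u_{j(k)}}.
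$$
By (ii) the series $V:=\sum V_k$ converges locally uniformly on $X$.

\emph{Step 2. One trajectory.} Let $z(t)$ be the trajectory of $V$ with $z(0)=(2,0,2,0)$. It is real, and $p_1,p_2$ do not decrease along it, by (i). Write $a_k(t):=u_{j(k)}(t)$, so that $a_{k+2}=a_k$. We claim that $z(t)$ exists for all $t\geq0$, stays in $\mathcal R$, and satisfies, for all $k\geq1$,
\begin{align}
|a_k(t)-v_kt|&\leq L_{k-2}+2,&&\tau_{k-2}\leq t\leq t_{k+1},\label{eq:B}\\
|a_k(t)|&\leq L_k,&&t_{k+1}\leq t\leq\tau_k.\label{eq:C}
\end{align}
For $k$ of fixed parity these intervals cover $[0,\infty)$. By continuity, it is enough to assume the claim on an interval $[0,t^*]$ and to show that \eqref{eq:B}, \eqref{eq:C} and $p_j\leq3$ hold there with strict inequalities. In doing so we restrict all times and integrals to $[0,t^*]$.

From \eqref{eq:B} and \eqref{eq:C} we get $\|z(t)\|\leq R_k$ for $t\leq t_{k+1}$. We also get
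\begin{equation}\label{eq:lead}
a_k(t)\operatorname{sgn}v_k\geq\tfrac12|v_k|t\geq t^{3/4},\qquad t_k\leq t\leq t_{k+1},\ k\geq2.
\end{equation}
Since $\tau_k<t_{k+2}$, the conditions (ii), (v) and (iii), respectively, show that each of the integrals
$$
\int_0^{t_{k+1}}(|\phi_k|+|\chi_k-v_k|)\,dt,\qquad\int_{t_{k+1}}^{\tau_k}\phi_k\,dt,\qquad\int_{\tau_k}^\infty(|\phi_k|+|\chi_k|)\,dt,
$$
taken along $z(t)$, is at most $10^{-k}$. In particular $p_j\leq2+\frac13$.

For $i\geq k+2$ we have $\tau_k\leq t_{i+1}$ and $|v_i|\tau_k\leq10^{-i}$. For $i\leq k-2$ we have $\tau_i\leq\tau_{k-2}$. Hence, summing over $i\neq k$ of the same parity as $k$,
\begin{equation}\label{eq:others}
\sum_i\int_{\tau_{k-2}}^{\tau_k}|\chi_i|\,dt\leq\tfrac29.
\end{equation}
As $|a_k(\tau_{k-2})|\leq L_{k-2}$ and $|v_k|\tau_{k-2}\leq10^{-k}$, the inequality \eqref{eq:B} holds with $L_{k-2}+1$ on the right. In particular $|a_k(t_{k+1})|\leq R_k/2\leq L_k/2$. Now (iv) and \eqref{eq:others} give \eqref{eq:C} with $\frac34L_k+1<L_k$ on the right. The claim is proved.

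Let $k\geq2$. By \eqref{eq:lead} and $v_kv_{k+2}<0$, the function $a_k$ vanishes at some $t_k^*\in(t_{k+1},t_{k+2})$. Thus
\begin{equation}\label{eq:return}
a_k(t_k^*)=0,\qquad|a_{k+1}(t_k^*)|\geq(t_k^*)^{3/4}\longrightarrow\infty.
\end{equation}

\emph{Step 3. The map.} The partial sums of $\sum V_k$ are bounded fields. By (i), the functions $\re p_j-\psi_{\hat\theta_j}(y_j)$ do not decrease along their trajectories. So their flows exist for all positive times and have time-one maps $f_N\in\OO(X,X)$. By continuous dependence of trajectories on the field, $f_N(z(t))\to z(t+1)$ for every $t\geq0$.

Put $D_j:=D_{\hat\theta_j}$ and identify $X$ with $D=D_1\times D_2$ by means of Theorem~\ref{thm:tube}. By Montel's theorem a subsequence of $(f_N)$ converges to a holomorphic map $f:D\longrightarrow\overline D$. It satisfies $f(z(t))=z(t+1)$, so $f\in\OO(D,D)$.

Write $t_k^*=n_k+\xi_k$ with integer $n_k$ and $\xi_k\in[0,1)$. Along a subsequence of odd $k$ we have $\xi_k\to\xi$ and $f^{n_k}\to(h_1,h_2)$ locally uniformly. By \eqref{eq:return} and $z(t)\in\mathcal R$ we get $h_1(z(\xi))\in D_1$ and $h_2(z(\xi))=0$. Hence $h_1(D)\subset D_1$. Moreover $h_2\equiv0$ by the maximum principle, because $\re z_1>0$ on $\overline{D_2}\setminus\{0\}$. So every orbit accumulates at a point of $D_1\times\{0\}$, and $f$ has no fixed point. Even $k$ give an accumulation point in $\{0\}\times D_2$ in the same way.
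\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stop}]
In Steps 1--4 we construct functions $\phi_0,\chi_0$ on $T_{\theta_1'}\times T_{\theta_2}$. In Step 5 we carry them over to the larger tubes.

\emph{Step 1. Parameters and definitions.} Let $\ell_2:=\lambda_{\theta_2}(\infty)$. Fix $\kappa\in(0,1)$, smaller than a suitable absolute constant, such that $\kappa^{1/3}\leq\ell_2$ and $|v|\kappa^{1/3}$ is a sufficiently small absolute multiple of $\eta$. Put
$$
K:=\kappa^{-2/3},\qquad\eps:=\kappa^2.
$$
Let $\theta_1'$ be obtained by adding $\delta$ to $\theta_1$ on a bounded interval, so long that $\ell_1:=\lambda_{\theta_1'}(\infty)$ satisfies $\ell_1^\eps\leq\kappa$. Write $\psi_1:=\psi_{\theta_1'}$ and $\tilde\psi(Y):=\psi_1(Y/\sqrt{\ell_1})$. Since $\tilde\psi(Y)/Y^2\to1$ at infinity and $\tilde\psi(Y)\leq Y^2/\ell_1$, there is $H>0$ such that
\begin{equation}\label{eq:H}
\tilde\psi(Y)\leq2Y^2+\min\{H,Y^2/\ell_1\},\qquad Y\in\RR.
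\end{equation}
Fix a positive integer $n$ with $2^{-n}H\leq\kappa$.

The last parameter is a real number $\gamma$ of the same sign as $v$, with $|\gamma|$ large. The symbol $o(\cdot)$ refers to $|\gamma|\to\infty$ and is uniform in the point. We write $C_*$ for constants which may depend on everything fixed so far, but not on $\gamma$. Put
$$
L:=2|\gamma|,\qquad s_1:=9\ell_1\gamma^2,\qquad s:=9\ell_2K^2\gamma^2.
$$
The ratio $s_1/s$ does not depend on $\gamma$, and
\begin{equation}\label{eq:ratio}
s_1/s\leq\kappa\ell_1,\qquad(s_1/s)^\eps\leq\kappa.
\end{equation}

Introduce
$$
U_1:=\sqrt{\ell_1}\,(u_1-\gamma),\quad U_2:=\sqrt{\ell_2}\,u_2,\quad U_j=X_j+iY_j,\quad r_j:=p_j+\tfrac14U_j^2.
$$
Then $\re p_j>1+Y_j^2$, and so
$$
\re r_j\geq\tfrac34\re p_j+\tfrac14X_j^2,\qquad\re r_j\geq\tfrac14|U_j|^2,\qquad|r_j|\asymp|p_j|+|U_j|^2.
$$
Define the holomorphic functions
\begin{gather*}
M:=(1+r_1/s_1)^{-\eps},\qquad m:=(1+r_1/s)^{-6}(1+r_2/s)^{-6},\\
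\Theta:=\sum_{\nu=1}^2\frac{s^2(p_1+\nu p_2)}{(s+r_1+\nu r_2)^2},\qquad
G:=H\left(\frac{U_1^2}{2s_1+r_1}\right)^n+s^{-1/8}(\sqrt{p_1}+\sqrt{p_2}).
\end{gather*}
As $|\gamma|\to\infty$, the product $Mm$ tends, uniformly on bounded sets, to the constant $\mu:=(37/36)^{-\eps}(1+s_1/(36s))^{-6}\in[\frac12,1]$. Set $d:=v/(\mu\gamma)>0$ and
$$
\chi_0:=-d\,(u_1-\gamma)Mm,\qquad\phi_0:=d\,(\kappa p_1Mm+Gm+C_1\kappa\Theta),
$$
where $C_1$ is a large absolute constant. Both functions are bounded, and real at real points.

Our estimates are expressed in terms of
\begin{gather*}
P:=|p_1|+|p_2|,\qquad E:=\re(p_1+p_2)+P^2/s\geq2,\\
\Lambda:=1+(|r_1|+|r_2|)/s,\qquad R_1:=|s_1+r_1|.
\end{gather*}
Taking the continuous branches of the arguments, we have
\begin{equation}\label{eq:args}
|M|\leq1,\quad|m|\lesssim\Lambda^{-6},\quad|\arg m|\lesssim\sqrt{E/s},\quad|\arg M|\lesssim\eps\,\frac{|p_1|+|X_1Y_1|}{R_1}.
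\end{equation}

\emph{Step 2. Two lower bounds.} We show that
\begin{align}
\re\Theta&\geq c\Lambda^{-4}E,\label{eq:Theta}\\
\re(p_1Mm)&\geq|m|\left(c\eps|M|\,|p_1|^2/R_1-CE\right).\label{eq:pM}
\end{align}

Fix $\nu$ and write $s+r_1+\nu r_2=\alpha+i\beta$. Then $\Pi:=p_1+\nu p_2=h+i(\beta-t)$, where $h:=\re\Pi$ and $t:=\frac12(X_1Y_1+\nu X_2Y_2)$. We have $\alpha\geq s+\frac34h$, and $t^2\leq\frac12(2\alpha-h)h$ by the Cauchy--Schwarz inequality. Therefore
$$
\re\left[\Pi\,(\alpha-i\beta)^2\right]=h\alpha^2+(2\alpha-h)\beta^2-2\alpha\beta t\gtrsim h\alpha^2+\alpha\beta^2\gtrsim s^2h+s|\Pi|^2.
$$
Since $|\alpha+i\beta|\lesssim s\Lambda$, summation over $\nu$ gives \eqref{eq:Theta}.

Now let $\omega:=\arg(s_1+r_1)$, $h:=\re p_1$ and $t:=\frac12X_1Y_1$. Then $\im p_1=R_1\sin\omega-t$ and $t^2\leq R_1h$. As $\eps$ is small,
$$
\frac{\re(p_1M)}{|M|}=h\cos\eps\omega+(R_1\sin\omega-t)\sin\eps\omega\gtrsim h+\eps R_1\omega^2\gtrsim\eps\,\frac{|p_1|^2}{R_1}.
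$$
By \eqref{eq:args}, $|p_1M|\,|\arg m|\lesssim P\sqrt{E/s}\leq E$, and \eqref{eq:pM} follows.

\emph{Step 3. The main inequality.} We show that for large $|\gamma|$
\begin{equation}\label{eq:main}
\re\phi_0-\psi_1'(y_1)\im\chi_0\geq d\kappa\Lambda^{-4}.
\end{equation}
First,
$$
\psi_1'(y_1)\im\chi_0=-d\,\tilde\psi'(Y_1)\im(U_1Mm)\leq d|Mm|\,|\tilde\psi'(Y_1)|\left(|U_1||\arg(Mm)|-|Y_1|\right).
$$
By \eqref{eq:args} and $|U_1|^2\leq4R_1$ we have $|U_1||\arg(Mm)|\leq\frac12|Y_1|+w_1+w_2$, where
$$
w_1:=C\eps|p_1|/\sqrt{R_1},\qquad w_2:=C|U_1|\sqrt{E/s}.
$$
Convexity gives $|\tilde\psi'(Y)|(w-\frac12|Y|)\leq\frac12\tilde\psi(2w)$ for $w\geq0$. Moreover, by \eqref{eq:ratio},
$$
|M|\,|U_1|^2/s\leq4(s_1/s)^\eps(R_1/s)^{1-\eps}\lesssim\kappa\Lambda.
$$
So \eqref{eq:H} yields
\begin{equation}\label{eq:err}
\psi_1'(y_1)\im\chi_0\leq d|m|\left(C\eps^2|M|\,|p_1|^2/R_1+C\kappa\Lambda E+e_1+e_2\right),
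\end{equation}
where $e_i:=\min\{H,8w_i^2/\ell_1\}$.

The role of $G$ is to absorb $e_1+e_2$. We claim that for large $|\gamma|$
\begin{equation}\label{eq:G}
\re(Gm)\geq|m|\,(e_1+e_2-C\kappa E).
\end{equation}
There are two cases.

\emph{Case 1:} $E\geq\sqrt s$. Since $P\leq\sqrt{sE}$, we have $s^{-1/8}\sqrt P\leq\sqrt E$. Hence $|G|+e_1+e_2\leq C_*+2\sqrt E=o(E)$, and \eqref{eq:G} holds.

\emph{Case 2:} $E\leq\sqrt s$. Then $P\leq s^{3/4}$, $Y_1^2\leq\sqrt s$ and $\arg m=o(1)$. Consequently
$$
\frac{\re(Gm)}{|m|}\geq H\left(\frac{X_1^2}{2s_1+X_1^2/4}\right)^n-o(1)+\tfrac12s^{-1/8}\sqrt P.
$$
The last term is at least $e_1$, because $e_1\leq C_*\min\{1,P^2/s\}\leq C_*s^{-1/4}\sqrt P$. If $|U_1|^2>5s_1$, then $X_1^2\geq4s_1$, and the first term is at least $H\geq e_2$. If $|U_1|^2\leq5s_1$, then $e_2\lesssim s_1E/(\ell_1s)\leq\kappa E$ by \eqref{eq:ratio}. Finally, the term $o(1)$ is at most $\kappa E$. This proves \eqref{eq:G}.

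Combine \eqref{eq:Theta}, \eqref{eq:pM}, \eqref{eq:err} and \eqref{eq:G}. As $\eps=\kappa^2$ and $\kappa$ is small, the terms containing $|p_1|^2/R_1$ have a non-negative sum. So the left side of \eqref{eq:main} is at least $d\kappa E(cC_1\Lambda^{-4}-C\Lambda^{-5})$. This gives \eqref{eq:main} for a suitable $C_1$.

\emph{Step 4. Size estimates.} As $|\gamma|\to\infty$ we have $\chi_0\to v$ and $\phi_0\to0$ uniformly on bounded sets. Fix $\gamma$ so that \eqref{eq:main} holds, $L\geq R$, $s^{-1/8}\leq\kappa$, and
\begin{equation}\label{eq:near}
|\phi_0|+|\chi_0-v|\leq\eta\quad\text{when }\|z\|\leq R+1.
\end{equation}
At a real point with $P\leq8$ and $|u_1|\leq L$ we have $U_1^2\leq s_1$. There $G\lesssim\kappa$ and $\Theta\lesssim\Lambda^{-2}$, so
\begin{equation}\label{eq:cost}
\phi_0\leq g_0(|u_2|),\qquad g_0(w):=Cd\kappa\left(1+\frac{w^2}{K^2\gamma^2}\right)^{-2}.
\end{equation}
We have $\int_0^\infty g_0\lesssim|v|\kappa K=|v|\kappa^{1/3}$. Thus $\int_0^\infty g_0\leq\eta/4$ by the choice of $\kappa$. Finally, there is a constant $C'$, which may depend on $\gamma$, such that
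\begin{equation}\label{eq:decay}
|\chi_0|\leq C'\Lambda^{-11/2}\text{ everywhere},\qquad|\phi_0|\leq C'\Lambda^{-1}\text{ at real points}.
\end{equation}

\emph{Step 5. Passing to the larger tubes.} Let $\theta$ be one of $\theta_1',\theta_2$, and let $\hat\theta$ be a weight with $\theta\leq\hat\theta\leq\theta+\delta'$, where $\delta'\leq1/8$. Objects associated with $\hat\theta$ carry a hat. On $T_{\hat\theta}$ define
$$
J(p,u)=(\tilde p,\tilde u):=\left(p+\sqrt{\delta'}\,\hat\rho,\ u\hat\rho^{-\delta'}\right).
$$
We check that $J(T_{\hat\theta})\subset T_\theta$ for small $\delta'$. Put $\sigma:=\hat\psi(y)$ and $y_0:=(1+\sigma)^{-\delta'/2}|y|$. By \eqref{eq:l1} applied to $\hat\theta-\theta$,
$$
\hat\lambda(t)\geq(1+t)^{-\delta'}\lambda(t),\qquad t\geq0.
$$
Hence $\sigma/\lambda(\sigma)\geq y_0^2$, that is, $\psi(y_0)\leq\sigma$. Since $|\hat\rho|\gtrsim1+\sigma$ and $|\arg\hat\rho|<\pi/2$, we have $|\im\tilde u|\leq y_0+C\delta'|\tilde u|$. So, by \eqref{eq:psi2},
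$$
\psi(\im\tilde u)\leq\sigma+C\delta'|\tilde u|^2.
$$
On the other hand, Lemma~\ref{lem:rho} gives $\re\hat\rho\gtrsim\hat\lambda(\hat S)|u|^2\gtrsim\lambda(\infty)|\tilde u|^2$. Therefore $\re\tilde p>1+\psi(\im\tilde u)$ as soon as $\sqrt{\delta'}\leq c\lambda(\infty)$.

Let $J$ now denote the product of the two maps, and put
$$
\phi:=\phi_0\circ J,\qquad\chi:=\chi_0\circ J.
$$
All statements below are uniform in $\hat\theta_1,\hat\theta_2$. As $\delta'\to0$, the map $J$ tends to the identity uniformly on bounded sets. So (ii) follows from \eqref{eq:near} for small $\delta'$.

By \eqref{eq:main} and \eqref{eq:decay}, the condition (i) holds at $z$ provided that
$$
\left|\psi_1'(\im\tilde u_1)-\hat\psi_1'(y_1)\right|\leq\frac{d\kappa}{C'}\,\Lambda(J(z))^{3/2}.
$$
By \eqref{eq:psi2} the left side is at most $4\re\tilde p_1\lesssim s\Lambda(J(z))$. So the inequality holds when $\Lambda(J(z))$ exceeds some $\Lambda_0$ independent of $\delta'$. At the remaining points $J(z)$ lies in a fixed bounded set. So does $z$ for small $\delta'$, because in each factor
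$$
|\hat\rho|\lesssim|p|+|u|^2\leq|\tilde p|+\sqrt{\delta'}\,|\hat\rho|+|\tilde u|^2|\hat\rho|^{2\delta'}.
$$
On a bounded set the left side tends to $0$ uniformly as $\delta'\to0$. This proves (i).

On $\mathcal R$ we have $2\leq\hat\rho_j\lesssim1+u_j^2$. Hence $J(z)$ is real, $|\tilde u_j|\leq|u_j|$ and $1+\tilde u_j^2\gtrsim(1+|u_j|)^{3/2}$. So \eqref{eq:decay} gives (iii) with $B$ independent of $\delta'$. On $\mathcal R$ the function $\chi$ has the sign of $\gamma-\tilde u_1$, and $\frac34L=\frac32|\gamma|$. This gives (iv) for small $\delta'$.

Finally, fix $W$ with $3BW^{-1/2}\leq\eta/2$. For small $\delta'$, at the points of $\mathcal R$ with $|u_1|\leq L$ and $|u_2|\leq W$ we have $\tilde p_j\leq4$ and $|\tilde u_2|\geq|u_2|/2$. In view of \eqref{eq:cost} and (iii), the condition (v) holds with
$$
g(w):=g_0(w/2)+B\max\{w,W\}^{-3/2}.
$$
This completes the proof.
\end{proof}

\end{document}
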